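\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sat}{sat}
\newcommand{\R}{\mathbb{R}}

\title{Clique Saturation in Multipartite Graphs\\ with Parts of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph $G$ of a graph $\Gamma$ is \emph{$K_t$-saturated} if it contains no $K_t$, while $G+e$ contains one for every other edge $e$ of $\Gamma$. The least size of such a subgraph is $\sat(K_t,\Gamma)$. Let $K_k^n$ be the complete $k$-partite graph with $n$ vertices in each part.

In this paper we prove that $\sat(K_t,K_k^n)=(2+o(1))tkn$, uniformly over $k\ge t$ and $n\ge2$, as $t$ and $kn/t$ tend to infinity. The main step is the lower bound $(2t-4)kn-O(\min\{t^3,t^{3/2}\sqrt{kn}\})$, which holds for all $k\ge t\ge3$ and $n\ge 2$. The same bound holds for ordinary $K_t$-saturated graphs with no dominating vertex, and gives an asymptotically sharp edge version of Hajnal's minimum degree theorem. Our construction disproves a conjecture of Gir\~ao, Kittipassorn and Popielarz. We also show that when $k=t$, the coefficient of $n$ exceeds $t(2t-4)$ by at least $t-3$.
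\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ and $N[v]$ for its open and closed neighborhoods, $d(v)$ for its degree, and $M(v)=V(G)\setminus N[v]$ for its set of non-neighbors. For a set $S$, let $M(S)=\bigcup_{v\in S}M(v)$. A vertex $v$ is \emph{dominating} if $M(v)=\emptyset$. The partite sets of $K_k^n$ are $V_1,\ldots,V_k$, and $P(v)$ is the one that contains $v$. We always assume that $k\ge t\ge3$, and we put $s=t-2$.

A spanning subgraph $G$ of a host graph $\Gamma$ is \emph{$K_t$-saturated} if it is $K_t$-free and adding any further edge of $\Gamma$ creates a $K_t$. We let $\sat(K_t,\Gamma)$ be the minimum number of edges in such a subgraph. Erd\H{o}s, Hajnal and Moon~\cite{EHM} proved that $\sat(K_t,K_k)=sk-\binom{s+1}{2}$. This is the case $n=1$ of the problem considered here, and the extremal graph has $s$ dominating vertices. Hajnal~\cite{Haj} showed that a $K_t$-saturated graph with no dominating vertex has minimum degree at least $2s$.

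Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} began the study of $\sat(K_t,K_k^n)$ for $n\ge2$. They determined it for $t=3$ and $n\ge100$, gave constructions for larger $t$, and asked whether it is $O(tkn)$. Roberts~\cite{Rob} showed that $\sat(K_4,K_4^n)=18n-21$ for large $n$. Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} proved that for fixed $k$ and $t$ we have $\sat(K_t,K_k^n)=\alpha(k,t)n+o(n)$, where
\[
k(2t-4)\le\alpha(k,t)\le(k-1)\max\{2t-3,\ 4t-k-6\}.
\]
They also showed that the lower bound is attained for infinitely many $t$ when $k\ge 2t-1$. These bounds differ by a factor of about $3/2$ when $k=t$. Moreover, the lower bound applies only when $n$ is very large in terms of $k$ and $t$. For a given $n$, counting degrees yields only half of it.

In this paper we determine $\sat(K_t,K_k^n)$ asymptotically with no assumption on the relative sizes of $k$ and $n$. We show that
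\[
\sat(K_t,K_k^n)=(2+o(1))\,tkn\qquad(k\ge t,\ n\ge2)
\]
whenever $t\to\infty$ and $kn/t\to\infty$. Thus passing from $n=1$ to any $n\ge2$ doubles the number of edges needed per vertex. The condition on $kn/t$ cannot be dropped, since $K_t^2$ itself has fewer than $2t^2$ edges. The lower bound has an explicit polynomial error term and holds for every $t$. The upper bound comes from a counterexample to a conjecture in~\cite{GKP}. In Section~3 we improve the lower bound on $\alpha(t,t)$. We do not determine exact values.

The lower bound also applies to ordinary $K_t$-saturated graphs on $k$ vertices with no dominating vertex, which have at least $2sk-O(t^3)$ edges. For $t=4$, such graphs were studied by Alon, Erd\H{o}s, Holzman and Krivelevich~\cite{AEHK}. For general $t$, the leading term follows from Hajnal's theorem together with a theorem of Day~\cite{Day}, by which minimum degree $d$ forces $dk-c(d)$ edges. However, $c(d)$ must in general grow exponentially in $d$ (see~\cite{Day,Cal}), so that approach gives neither a polynomial error nor a bound for graphs of moderate order. Like the proofs in~\cite{Day,GKP}, ours starts from the neighborhoods of a few vertices of small degree. The use of generic vectors goes back to Lov\'asz's work on critical graphs~\cite{Lov}, and the rank count in Claim~\ref{c:rank} is modeled on Kalai's rigidity method~\cite{Kal}.

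\section{$K_t$-saturated subgraphs of $K_k^n$}

We begin with upper bounds, using the scheme of~\cite{FJPW,Rob,GKP}. A \emph{core} is a $K_{t-1}$-free subgraph of $K_k^n$ that contains, for any two partite sets, an $s$-clique avoiding both. Given a core $H$, add all edges of $K_k^n$ between $V(H)$ and the remaining vertices. This graph is $K_t$-free, and joining two of the remaining vertices in different partite sets creates a $K_t$. Adding edges within $V(H)$ for as long as no $K_t$ appears therefore gives a $K_t$-saturated subgraph. Hence
\begin{equation}\label{e:core}
\sat(K_t,K_k^n)\le |V(H)|\,kn.
\end{equation}
Our first core is taken from~\cite{FJPW}. The second needs only $t$ partite sets.

\begin{construction}\label{con:cycle}
Let $k\ge2t-3$. The graph $H_1$ is the complement of a cycle of length $2t-3$, with its vertices in distinct partite sets.
\end{construction}

\begin{construction}\label{con:grid}
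Let $t\ge64$ and $n\ge6$. Put $g=\lfloor\sqrt t\rfloor-6$ and $\ell=t-g^2$, so that $g\ge2$ and $12g+36\le\ell\le14g+48$. A \emph{point} is an element $(x,y)$ of $\mathbb{Z}_g^2$. A \emph{line} is one of the $3g$ level sets of the functions $x$, $y$ and $x+y$. Two lines are \emph{parallel} if they come from the same function; otherwise they meet in exactly one point.

Give each point $p$ its own partite set, and choose two vertices $p^0,p^1$ in it. Let $Y_1,\ldots,Y_\ell$ be further partite sets. In these we place:
\begin{itemize}
\item four sets $A_0,A_1,B_0,B_1$, each consisting of a copy of every line and one \emph{spare} vertex, with all $12g+4$ of these \emph{selectors} in distinct sets $Y_j$;
\item sets $F_1,\ldots,F_{\ell-4}$, where $F_i$ has one new vertex in each of $Y_i,\ldots,Y_{i+4}$.
\end{itemize}
To form $H_2$, join all pairs of these vertices that lie in different partite sets, with the following exceptions.
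\begin{enumerate}
\item Each of $A_0,A_1,B_0,B_1,F_1,\ldots,F_{\ell-4}$ is independent.
\item A line in $A_i\cup B_i$ is not adjacent to $p^i$ if it contains $p$.
\item Lines in $A_0$ and $A_1$ are adjacent only if they are not parallel. The same holds for $B_0$ and $B_1$.
\item Lines in $A_i$ and $B_{1-i}$ are adjacent only if they are parallel and distinct.
\item The only edges from a spare vertex to another selector are the edge joining the spares of $A_0$ and $A_1$ and the edge joining the spares of $B_0$ and $B_1$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{l:upper}
The graphs $H_1$ and $H_2$ are cores, and $|V(H_2)|\le 2t+54\sqrt t$. Thus
\[
\sat(K_t,K_k^n)\le\begin{cases}(2t-3)kn&\text{if }k\ge2t-3,\\(2t+54\sqrt t)kn&\text{if }t\ge64\text{ and }n\ge6.\end{cases}
\]
\end{lemma}

\begin{proof}
A cycle of length $2s+1$ has independence number $s$, and this remains true after two vertices are deleted. So $H_1$ is a core.

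Each partite set contains at most six vertices of $H_2$, and
\[
|V(H_2)|=2g^2+12g+4+5(\ell-4)\le2t+54g+128\le 2t+54\sqrt t.
\]
Say that a set of selectors \emph{blocks} a point $p$ if it contains a non-neighbor of $p^0$ and a non-neighbor of $p^1$. Three pairwise adjacent selectors are lines, and include lines from both $A_0$ and $A_1$ or from both $B_0$ and $B_1$. So they block a point. Four pairwise adjacent selectors block two different points, because the lines from $A_0$ and $B_1$ are disjoint. Hence a clique has at most $(g^2+2)+(\ell-4)=s$ vertices.

Now delete two of the $t$ partite sets used, and suppose that $h$ of the two belong to points. We choose $h+2$ pairwise adjacent surviving selectors that block only deleted points.

If $h=2$, let $p$ and $p'$ be the deleted points. At least two of the functions $x$, $y$, $x+y$ distinguish them. From $A_0$ and $B_1$ take the level sets of one such function through $p$ and $p'$, respectively. From $A_1$ and $B_0$ take those of another.

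If $h=1$, we may assume by symmetry that $A_0$, $A_1$ and $B_0$ are intact. From $A_0$ and $A_1$ take nonparallel lines through the deleted point. From $B_0$ take a line parallel to and distinct from the line chosen in $A_1$.

If $h=0$, two of the four sets are intact. Take their spares if they are $A_0,A_1$ or $B_0,B_1$, and take two distinct parallel lines otherwise.

In each case, the selectors extend to a clique with a vertex for every surviving point. Exactly four of the sets $Y_j$ are deleted or contain a chosen selector. The $i$th of the other $\ell-4$ sets is one of $Y_i,\ldots,Y_{i+4}$, so we may add its vertex from $F_i$. The resulting clique has $(h+2)+(g^2-h)+(\ell-4)=s$ vertices. The bounds now follow from~\eqref{e:core}.
\end{proof}

It was conjectured in~\cite{GKP} that for $t\le k\le2t-4$ the smallest core has $4t-k-6$ vertices; in the notation used there, $\beta_2(k,r)=4r-k-2$ with $r=t-1$. Construction~\ref{con:grid} refutes this whenever $k<2t-54\sqrt t-6$.

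We now state the main results.

\begin{theorem}\label{t:lower}
Let $k\ge t\ge3$ and $n\ge1$, and let $G$ be a $K_t$-saturated subgraph of $K_k^n$ with no dominating vertex. Then
\[
|E(G)|\ge(2t-4)kn-\min\{180\,t^3,\ 80\,t^{3/2}\sqrt{kn}\}.
\]
In particular, this is a lower bound on $\sat(K_t,K_k^n)$ for every $n\ge2$.
\end{theorem}

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is a constant $c$ such that if $k\ge t\ge c$, $n\ge2$ and $kn\ge ct$, then
\[
(2-\varepsilon)tkn\le\sat(K_t,K_k^n)\le(2+\varepsilon)tkn.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{t:lower}. For the upper bound, apply Lemma~\ref{l:upper}, noting that if $c\ge10$ and $n\le5$, then $k\ge2t$.
\end{proof}

To prove Theorem~\ref{t:lower}, we obtain its two error terms in separate lemmas. Both rely on the following facts, which are essentially due to Hajnal~\cite{Haj}.

\begin{lemma}\label{l:hajnal}
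\begin{enumerate}
\item[(a)] Let $y$ be a vertex of a $K_t$-free graph, and let $Q_1,\ldots,Q_m$ be $s$-cliques in $N(y)$ with union $F$ and intersection $I$. Then the vertices of $Q_1\setminus I$ can be matched to distinct non-neighbors in $F\setminus Q_1$. In particular, $|F|+|I|\ge2s$.
\item[(b)] Let $G$ be as in Theorem~\ref{t:lower}, and let $C$ be a clique of $G$. Then there are distinct vertices $b_u\in M(u)$ for $u\in C$, with $b_u\in P(u)$ if $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $S_j=(Q_1\cap\cdots\cap Q_{j-1})\setminus Q_j$, for $j\ge2$, partition $Q_1\setminus I$. For $S\subseteq S_j$, the set $(Q_j\setminus M(S))\cup S$ is a clique in $N(y)$, so $|Q_j\cap M(S)|\ge|S|$. By Hall's theorem, $S_j$ can be matched to non-neighbors in $Q_j$. These lie in none of $Q_1,\ldots,Q_{j-1}$, since each of those cliques contains $S_j$.

(b) This is immediate for $n\ge2$. If it fails for $n=1$, choose a minimal $S\subseteq C$ with $|M(S)|<|S|$. There is a vertex in $M(S)$, and by saturation it lies in a $(t-1)$-clique $Q$. Put $D=Q\cap M(S)$ and $S'=S\setminus M(D)$. Then $S'\ne S$, so
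\[
|S'|\le|M(S')|\le|M(S)|-|D|<|S|-|D|.
\]
Since $Q\cap S\subseteq S'$, the clique $(Q\setminus D)\cup S$ is larger than $Q$, a contradiction.
\end{proof}

For the next two lemmas, let $G$ be as in Theorem~\ref{t:lower}. For nonadjacent vertices $x,y$ in different partite sets, fix an $s$-clique $K(x,y)\subseteq N(x)\cap N(y)$. We may assume that $|E(G)|<2skn$. Since $k\ge3$, there are vertices $x_1,x_2$ in different partite sets with $d(x_1)<4s$ and $d(x_2)<6s$. Put $J=N[x_1]\cup N[x_2]$, so that $|J|\le10s$.

Choose algebraically independent real numbers $\xi_{zu}$ for the ordered pairs $(z,u)$ with $u\in M(z)$, and let $\xi_{zu}=0$ for all other pairs. For a vertex set $X$, write $\xi_z|_X$ for the vector $(\xi_{zu})_{u\in X}\in\R^X$. A square matrix whose nonzero entries are algebraically independent is nonsingular as soon as one term of its determinant is nonzero.

\begin{lemma}\label{l:cubic}
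$|E(G)|\ge2skn-180s^3$.
\end{lemma}

\begin{proof}
We choose a sequence of vertices, called \emph{pivots}, and enlarge a set $W$, starting with no pivots and $W=J$. At any stage, let $U_j\subseteq\R^J$ be the span of the vectors $\xi_x|_J$ over the pivots $x\notin V_j$, and let
\[
Z=\{z\in V(G):\ \xi_z|_J\notin U_j\text{ for some $j$ with }z\notin V_j\}.
\]
If $G[Z]$ has a vertex of degree less than $4s$, add that vertex and its neighbors in $Z$ to $W$, and make it the next pivot. Otherwise, stop.

\begin{claim}\label{c:steps}
There are at most $20s$ pivots.
\end{claim}

Let $U$ be the span of $\xi_x|_J$ over all pivots $x$, and put $\Delta=\sum_j(\dim U-\dim U_j)\ge0$. If the vector of a new pivot is not in $U$, then $\dim U$ and $\Delta$ both increase by one. This happens at most $|J|$ times. Otherwise $U$ is unchanged and some $U_j$ grows, so $\Delta$ decreases. Hence there are at most $2|J|$ pivots.

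\medskip
From now on, $W$ and $Z$ denote the final sets. By Claim~\ref{c:steps}, $|W|\le10s+80s^2\le90s^2$.

\begin{claim}\label{c:nbrs}
Every vertex $y\notin W\cup Z$ has at least $2s$ neighbors in $W\cup Z$.
\end{claim}

Let $y\in V_j$, choose $i\in\{1,2\}$ with $x_i\notin V_j$, and put $Q=K(x_i,y)\subseteq J$. Suppose that $x\notin V_j$ is not adjacent to $y$, and let $Q'=K(x,y)$. The vectors $\xi_z|_Q$ with $z\in Q'\cup\{x\}$ vanish on $Q\cap Q'$. By Lemma~\ref{l:hajnal}(a), there is a perfect matching of nonadjacent pairs between $Q\setminus Q'$ and $Q'\setminus Q$. So the vectors with $z\in Q'$ span the whole subspace of $\R^Q$ that vanishes on $Q\cap Q'$, and in particular
\begin{equation}\label{e:span}
\xi_x|_Q\in\operatorname{span}\{\xi_z|_Q:z\in K(x,y)\}.
\end{equation}

Let $L$ be the span of $\xi_z|_Q$ over $z\in N(y)\cap(W\cup Z)$. We show by induction that $\xi_x|_Q\in L$ for each pivot $x\notin V_j$. This is clear if $x$ is adjacent to $y$. Otherwise, consider $z\in K(x,y)$, and note that $z\notin V_j$. When $x$ was chosen, either $\xi_z|_J$ was already in $U_j$ or $z$ was put in $W$. In both cases $\xi_z|_Q\in L$, so~\eqref{e:span} completes the induction.

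Each neighbor $z$ of $y$ either lies in $Z$ or has $\xi_z|_J$ in the final space $U_j$. Thus $\xi_z|_Q\in L$ for all $z\in N(y)$, and by~\eqref{e:span} the same holds for all $z\notin V_j$. The vertices $b_u$ that Lemma~\ref{l:hajnal}(b) provides for the clique $Q$ lie outside $V_j$, and their vectors span $\R^Q$. Therefore $\dim L=s$. Since $\xi_z|_Q=0$ for $z\in Q$, the vertex $y$ has $s$ neighbors in $W\cup Z$ in addition to the $s$ vertices of $Q$. This proves the claim.

\medskip
Every vertex of $G[Z]$ has degree at least $4s$, so
\[
|E(G)|\ge2s|Z|+2s(kn-|W\cup Z|)\ge2s(kn-|W|)\ge 2skn-180s^3.\qedhere
\]
\end{proof}

The set $W$ in this proof may have on the order of $s^2$ vertices, so Lemma~\ref{l:cubic} is of no use when $kn$ is smaller than that. In the next lemma we use a smaller set $W$, and find the missing edges by a dimension count.

\begin{lemma}\label{l:sqrt}
$|E(G)|\ge2skn-80s^{3/2}\sqrt{kn}$.
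\end{lemma}

\begin{proof}
Let $m=\lceil\sqrt{5kn/s}\,\rceil$, and choose vertices $x_3,\ldots,x_{m+2}$ independently and uniformly at random. Put $W_0=\bigcup_{i=1}^{m+2}N[x_i]$. For $y\notin W_0$, let $F_y$ be the union and $I_y$ the intersection of the cliques $K(x_i,y)$ over all $i$ with $x_i\notin P(y)$. At least one of $x_1,x_2$ is included here, so $I_y\subseteq J$. Also $F_y\subseteq W_0$, and no vertex of $F_y$ has a non-neighbor in $I_y$.

Let $I=\bigcup_{y\notin W_0} I_y$, and let $C$ be a largest clique contained in $I$. Take vertices $b_u$, for $u\in C$, as in Lemma~\ref{l:hajnal}(b), and put
\[
W=W_0\cup\{b_u:u\in C\},\qquad C_y=I_y\cap C\quad(y\notin W).
\]

\begin{claim}\label{c:circuit}
Let $x,y\notin C$ be nonadjacent vertices in different partite sets, and let $T=(K(x,y)\setminus C)\cup\{x,y\}$. Then there are real numbers $\lambda_z$ with $\sum_{z\in T}\lambda_z\,\xi_z|_C=0$ and $\lambda_x\lambda_y\ne0$.
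\end{claim}

For each $z\notin C$, extend $\xi_z|_C$ to a vector $\eta_z\in\R^{s+1}$ by appending $s+1-|C|$ new algebraically independent entries. Let $R$ be a nonempty clique disjoint from $C$, and let $C'$ be the set of its common neighbors in $C$. Then $|R|+|C'|\le s+1$, and the supports of the vectors $\eta_z$ with $z\in R$ cover $s+1-|C'|\ge|R|$ coordinates. By Hall's theorem, the vectors of any clique disjoint from $C$ are therefore linearly independent.

The set $T$ has $s+2-|K(x,y)\cap C|$ elements, and all of its vectors vanish on $K(x,y)\cap C$. So they are linearly dependent. Both $T-x$ and $T-y$ are cliques, so the dependence involves both $x$ and $y$.

\begin{claim}\label{c:rank}
$|E(G)|\ge\sum_{y\notin W}\bigl(|F_y\cup(C\cap N(y))|+|C_y|\bigr)$.
\end{claim}

We work in the space $\mathcal V=\bigoplus_{y\notin W}\R^{C_y}$. For distinct $x,y\notin C$, define $\rho(xy)\in\mathcal V$ as follows. Its block at $x$ is $\xi_y|_{C_x}$ if $x\notin W$, its block at $y$ is $\xi_x|_{C_y}$ if $y\notin W$, and all other blocks are zero.

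With $T$ and $\lambda$ as in Claim~\ref{c:circuit}, we have
\[
\sum_{\{z,w\}\subseteq T}\lambda_z\lambda_w\,\rho(zw)=0,
\]
where the sum is over pairs of distinct vertices. Indeed, the block of this sum at $z\in T\setminus W$ equals $-\lambda_z^2\,\xi_z|_{C_z}$, which is zero because $C_z\subseteq N(z)$. Every pair in $T$ other than $xy$ is an edge. Thus the span of the vectors $\rho(e)$ with $e\in E(G-C)$ contains $\rho(xy)$ whenever $x,y\notin C$ lie in different partite sets.

Let $y\notin W$ and $u\in C_y$. Then $b_u\in W\setminus C$ and $b_u\notin P(y)$. The vector $\rho(b_uy)$ is zero outside the block at $y$, where it equals $\xi_{b_u}|_{C_y}$. As $u$ ranges over $C_y$, these vectors span that block. Hence the vectors $\rho(e)$ span $\mathcal V$, and at least $\sum_{y\notin W}|C_y|$ edges $e$ of $G-C$ satisfy $\rho(e)\ne0$.

Now consider an edge $yz$ with $y\notin W$ and $z\in F_y\cup(C\cap N(y))\subseteq W$. Either $z\in C$, or $z\in F_y\setminus C$ and $\rho(yz)=0$. In both cases this edge has not yet been counted, and the claim follows.

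\begin{claim}\label{c:count}
$|E(G)|\ge2s(kn-|W|)-\sum_{u\in I}|M(u)|$.
\end{claim}

Fix $y\notin W$, and put $S=I_y\setminus C$ and $D=C\cap M(S)$. Since $(C\setminus D)\cup S$ is a clique in $I$, we have $|D|\ge|S|$. Also $D\cap F_y=\emptyset$. By Lemma~\ref{l:hajnal}(a),
\[
|F_y\cup C|+|C_y|\ge|F_y|+|S|+|C_y|=|F_y|+|I_y|\ge2s.
\]
So the term for $y$ in Claim~\ref{c:rank} is at least $2s-|C\setminus N(y)|$. Summing over $y$ proves the claim.

\medskip
It remains to take expectations. The average degree is less than $4s$ and $|C|\le s+1$, so $\mathbb E|W|\le12s+5sm$.

Fix $u\in J$, and put $q=1-d(u)/(kn)$. If $u\in I_y$, then every random vertex outside $N(u)$ lies in $P(y)$, and $P(y)\ne P(u)$. For $V_j\ne P(u)$, put $q_j=|V_j\setminus N(u)|/(kn)$. All $n$ vertices of $P(u)$ lie outside $N(u)$, so $q_j\le q/2$. Therefore
\[
\mathbb P(u\in I)\le(1-q)^m+\sum_j mq_j(1-q/2)^{m-1}\le\sqrt e\,(1+mq)e^{-mq/2}.
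\]
We have $|M(u)|\le qkn$, and $\sqrt e\,w(1+w)e^{-w/2}\le\sqrt e\,(2/e+16/e^2)<5$ for all $w\ge0$. Thus $|M(u)|\,\mathbb P(u\in I)\le5kn/m$. By Claim~\ref{c:count},
\[
2skn-|E(G)|\le2s(12s+5sm)+\frac{50skn}{m}\le34s^2+20\sqrt5\,s^{3/2}\sqrt{kn}\le80s^{3/2}\sqrt{kn}.\qedhere
\]
\end{proof}

Lemmas~\ref{l:cubic} and~\ref{l:sqrt} together prove Theorem~\ref{t:lower}. We have made no attempt to optimize the constants.

The coefficient $2t-4$ in Theorem~\ref{t:lower} cannot be increased. For $n=1$, the complete $(t-1)$-partite graph with $s$ classes of size two and one class of size $k-2s\ge2$ has $2sk-2s^2-2s$ edges. For even $t$ and $k\ge2t-2$, the construction in~\cite[Section 4]{GKP} can be blown up to any $n\ge2$, and then has $(2t-4)kn-\Theta(t^2)$ edges. For these $t$ and $k$, Theorem~\ref{t:lower} determines $\sat(K_t,K_k^n)$ to within $O(t^3)$ for every $n\ge2$.

\section{$K_t$-saturated subgraphs of $K_t^n$}

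When $k=t$ and $n$ is large, more edges are needed. We use Theorem~1 of~\cite{GKP}, which states that $\sat(K_t,K_t^n)=\alpha(t,t)n+o(n)$ for fixed $t$. Here $\alpha(t,t)$ is the minimum of $\sum_i d(x_i)$ over all $K_t$-saturated subgraphs of complete $t$-partite graphs, with parts $V_1,\ldots,V_t$ of any sizes, and all independent sets $\{x_1,\ldots,x_t\}$ with $x_i\in V_i$. It is shown there that $\alpha(t,t)\ge t(2t-4)+1$ for $t\ge4$. The trees in the proof below are a special case of the configurations used in the study of independent transversals; see, for instance,~\cite{HW}.

\begin{theorem}\label{t:diag}
For $t\ge3$, we have $\alpha(t,t)\ge t(2t-4)+t-3$. Thus
\[
\sat(K_t,K_t^n)\ge(2t^2-3t-3)n-o(n).
\]
\end{theorem}

\begin{proof}
Take a graph and vertices $x_1,\ldots,x_t$ as in the definition of $\alpha(t,t)$. For $i\ne j$, let $Q_{ij}=Q_{ji}$ be an $s$-clique in $N(x_i)\cap N(x_j)$. It has one vertex in each part other than $V_i$ and $V_j$. For fixed $a$, the cliques $Q_{aj}$ have empty intersection, so $d(x_a)\ge2s$ by Lemma~\ref{l:hajnal}(a). Call $a$ \emph{tight} if $d(x_a)=2s$. We show that at most three indices are tight.

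Let $a$ be tight. By Lemma~\ref{l:hajnal}(a), $N(x_a)$ splits into $s$ pairs of nonadjacent vertices, and every $s$-clique in $N(x_a)$ contains exactly one vertex of each pair. Form a multigraph $T_a$ on the node set $\{1,\ldots,t\}\setminus\{a\}$, with one edge for each pair, joining the indices of the parts that contain its two vertices.

\begin{claim}
$T_a$ is a tree.
\end{claim}

Suppose that a component contains a node $j$ but not a node $j'$. If it has $h$ nodes, then counting the vertices of $Q_{aj}$ shows that it has $h-1$ edges, while $Q_{aj'}$ shows that it has $h$ edges. So $T_a$ is connected, and it has $s+1$ nodes and $s$ edges.

\medskip
Suppose that $w\in N(x_a)\cap V_l$ belongs to the edge $ll'$ of $T_a$. We say that $w$ \emph{points to} each node in the component of $T_a-ll'$ that contains $l'$. An $s$-clique in $N(x_a)$ avoiding $V_j$ must use, for each edge of $T_a$, the vertex on the side not containing $j$, because that side has one more node than it has edges. Thus $Q_{aj}$ is the only such clique, and it consists of the vertices that point to $j$.

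\begin{claim}\label{c:partner}
If $w\in N(x_a)$ points to $l$, and $v\in V_l$ is not adjacent to $w$, then $v$ and $w$ form one of the pairs.
\end{claim}

If $v\notin N(x_a)$, then saturation makes $v$ adjacent to all of $Q_{al}$, which contains $w$. So $v\in N(x_a)$, and $v$ belongs to some edge $ll'$. Then $v\in Q_{al'}$, and hence $w\notin Q_{al'}$. Since $w$ points to $l$ but not to $l'$, it belongs to the edge $ll'$ as well.

\begin{claim}\label{c:adjacent}
If $a$, $i$ and $j$ are distinct and tight, then $i$ and $j$ are adjacent in $T_a$.
\end{claim}

Let $D_a$ be the set of indices $l\notin\{a,i,j\}$ for which $Q_{ai}$ and $Q_{aj}$ use different vertices of $V_l$. This is the set of interior nodes of the $i,j$-path in $T_a$. Define $D_i$ and $D_j$ in the same way, and note that $D_a\subseteq D_i\cup D_j$.

The $i,j$-path in $T_a$ has more edges than interior nodes, and $Q_{ij}$ avoids $V_i\cup V_j$. So for some edge $e$ of this path, neither of its two vertices lies in $Q_{ij}$. Let $S_i$ and $S_j$ be the components of $T_a-e$ containing $i$ and $j$.

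Follow the path from $j$ to $a$ in $T_i$, and suppose that it steps from $l\in S_j$ to $l'\in S_i$. This step is given by nonadjacent vertices $w\in V_l\cap Q_{ai}$ and $v\in V_{l'}\cap Q_{ij}$. In $T_a$, the vertex $w$ points to $i$, and hence to every node of $S_i$. By Claim~\ref{c:partner}, $v$ and $w$ form an edge of $T_a$, which must be $e$. This contradicts $v\in Q_{ij}$.

Therefore $D_i\subseteq S_j$, and likewise $D_j\subseteq S_i$, so $D_i\cap D_j=\emptyset$. By symmetry, $D_a$ is disjoint from both $D_i$ and $D_j$. Hence $D_a=\emptyset$, which proves the claim.

\medskip
If four indices were tight, then by Claim~\ref{c:adjacent} three of them would form a triangle in the tree of the fourth. So $\sum_i d(x_i)\ge2st+t-3$.
\end{proof}

Theorem~\ref{t:main} does not cover the range $kn=O(t)$, where the term of order $t^2$ matters. The examples at the end of Section~2 show that the error in Theorem~\ref{t:lower} cannot be of smaller order than $t^2$, and we close by asking whether this is its true order.

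\begin{question}
Is there an absolute constant $c$ such that $\sat(K_t,K_k^n)\ge(2t-4)kn-ct^2$ for all $k\ge t\ge3$ and $n\ge2$?
\end{question}

\end{document}
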